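\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}
\newcommand\HH{\mathrm{H}}
\newcommand\T{\mathbf{T}}
\newcommand\I{\mathbf{I}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Elliptic Stark at exceptional Eisenstein points]{The elliptic Stark conjecture and $p$-adic Artin formalism at exceptional Eisenstein points}
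\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be an odd Dirichlet character with $\chi(p)=1$. Its weight $1$ Eisenstein series lies on a unique cuspidal Hida family, which has complex multiplication only if $\chi$ is quadratic. We prove the elliptic Stark conjecture of Darmon--Lauder--Rotger, with coefficients in $\Qb$, for this Eisenstein series, its dual, and an elliptic curve of analytic rank $1$ whose twist by $\chi$ has analytic rank $0$. We also show that the adjoint $p$-adic $L$-function of the family becomes in weight $1$ a product of three Kubota--Leopoldt functions, as expected by Maksoud. Both results rest on an exact formula for the Rankin--Selberg $p$-adic $L$-function at the Eisenstein point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational points and $p$-adic $L$-values in the CM setting}
Let $p\geq5$ be a prime, and let $A/\Q$ be an elliptic curve of conductor $N_A$ with good ordinary reduction at $p$. Let $K$ be an imaginary quadratic field of odd discriminant less than $-3$ in which all primes dividing $pN_A$ split, and let $\epsilon$ be its quadratic character. The Eisenstein series $f_\epsilon$ of weight $1$ and character $\epsilon$ is a $p$-adic limit of theta series of $K$. Hida's Rankin--Selberg $p$-adic $L$-function of these theta series and $A$ therefore has a value $L_p(f_\epsilon,A,1)$, which lies outside its range of interpolation.

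\begin{theorem}[Darmon--Lauder--Rotger, Casazza--Rotger]\label{thm:CM}
Let $P_K\in A(K)$ be the Heegner point, $\log_A$ the formal group logarithm, and $\cL(\epsilon)$ the $\cL$-invariant of $\epsilon$. Then
\[\cL(\epsilon)\cdot L_p(f_\epsilon,A,1)\in\Qb^\times\cdot\log_A(P_K)^2.\]
\end{theorem}

This is the case of the trivial Hecke character in \cite[\S3]{DLR} and \cite{CR}. Its proof writes Hida's function as the quotient of the $p$-adic $L$-function of Bertolini--Darmon--Prasanna \cite{BDPr} by that of Katz.

The \emph{elliptic Stark conjecture} of \cite{DLR} predicts a formula of this kind for much more general forms of weight $1$. The published proofs of cases of it that we know of use a Hida family with complex multiplication, which gives access to Heegner points and elliptic units.

\subsection{Exceptional characters}
We call a Dirichlet character $\chi$ \emph{exceptional} if it is odd and primitive, its conductor $N$ is prime to $p$, and $\chi(p)=1$. For such a character, put
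\[f_\chi=\sum_{n\geq1}\ \sum_{d\mid n,\ p\nmid d}\chi(d)\,q^n.\]
Betina--Dimitrov--Pozzi \cite{BDP} proved that exactly one cuspidal Hida family $\cF_\chi$ passes through $f_\chi$. If $\chi^2\neq1$, then $1\oplus\chi$ has no self-twist, so $\cF_\chi$ does not have complex multiplication.

Define $\cL(\chi)$ by $L_p'(\chi\omega,0)=\cL(\chi)L(\chi,0)$. By \cite{FG}, it is an algebraic multiple of the $p$-adic logarithm of a Gross--Stark unit. Our formulas involve the nonzero number
\[c_\chi=\left(1-\tfrac1p\right)\big(\cL(\chi)+\cL(\bar\chi)\big)L(\chi,0)L(\bar\chi,0),\]
which Maksoud \cite{Mak} singled out in his study of congruences between $f_\chi$ and other $p$-adic cusp forms.

\subsection{The elliptic Stark conjecture}
Our main result extends Theorem \ref{thm:CM} to exceptional characters of any order.

\begin{theorem}[\S\ref{sec:end}]\label{thm:main}
Let $\chi$ be an exceptional character of conductor prime to $N_A$. Assume that $L(A,s)$ has a simple zero at $s=1$ and that $L(A,\chi,1)\neq0$. For any $P\in A(\Q)$ of infinite order,
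\[L_p(f_\chi,A,1)\in\Qb^\times\cdot\frac{\log_A(P)^2}{\cL(\chi)+\cL(\bar\chi)}.\]
\end{theorem}

The left-hand side is a $p$-adic iterated integral attached to $A$, $f_\chi$ and $f_{\bar\chi}$ (Remark \ref{rem:integral}). The relevant Artin representation is $1\oplus1\oplus\chi\oplus\bar\chi$, and the twist of $A$ by it has analytic rank $2$. The formula is the one predicted for Eisenstein series in \cite[\S1.2.2]{DLR}, with coefficient field $\Qb$.

We do not determine the algebraic factor. Nor do we prove the conjecture when the zero of the $L$-function comes from a twist of $A$ by a non-real character, a case in which the required points are not known to exist. Theorem \ref{thm:independence} does show that, under the expected hypothesis on Selmer groups, the $p$-adic $L$-value multiplied by $c_\chi$ is then still independent of $\chi$ modulo $\Qb^\times$.

\subsection{$p$-adic Artin formalism}
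Let $L_p(\ad f_\chi,s)$ be the weight $1$ specialization of the adjoint $p$-adic $L$-function of $\cF_\chi$. In \cite[\S5.2]{Mak}, Maksoud suggests that it factors in accordance with the decomposition $1\oplus\chi\oplus\bar\chi$ of the adjoint representation, and he verifies this for the first derivative at $s=1$. We prove the factorization itself.

\begin{theorem}[Theorem \ref{thm:adjoint}]\label{thm:intro_adjoint}
Assume $\chi^2\neq1$. On the branch containing $s=1$,
\[c_\chi\,L_p(\ad f_\chi,s)=-\frac{\langle N\rangle^{2-2s}}{N\phi(N)}\,\zeta_p(s)\,L_p(\chi\omega,1-s)\,L_p(\bar\chi\omega,1-s).\]
\end{theorem}

Theorem \ref{thm:adjoint} covers all branches. Combined with the modularity theorem of \cite{Mak}, it determines the Iwasawa invariants of the adjoint $p$-adic $L$-functions of the classical members of $\cF_\chi$ (Corollary \ref{cor:mu}).

The closest earlier results concern the standard $p$-adic $L$-function of $\cF_\chi$. Shih--Wang \cite{SW} factor it at $f_\chi$ up to a unit, under a Gorenstein hypothesis. Polo--Rivero--Wu \cite{PRW} and Polo--Rivero \cite{PR} obtain factorizations that involve a period constant, and study the corresponding degeneration of Euler systems. Theorem \ref{thm:main} needs the product of the constants for the two signs, measured against the Petersson norm. We compute it in Theorem \ref{thm:product}: it is $-1/(2c_\chi)$.

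\subsection{Overview of the proof}
\subsubsection{Cancellation of poles}
Write a product of two Eisenstein series, of total weight $k$, as a combination of eigenforms. As $k\to1$, the coefficients of the three eigenforms converging to $f_\chi$ may become large, but their sum is bounded by the norm of the product. The two Eisenstein coefficients are read off from constant terms, and the cuspidal one is a product of $L$-values by Rankin's method. This gives Theorem \ref{thm:product}. The sum $\cL(\chi)+\cL(\bar\chi)$ comes from the product of Eisenstein series of weights $1$ and $k-1$, as in the work of Dasgupta--Darmon--Pollack \cite{DDP}.

\subsubsection{Comparing two reciprocity laws}
The Beilinson--Flach class of two families $\cG,\cH$ computes both $L_p(\cG,\cH)$ and $L_p(\cH,\cG)$. Their quotient is determined by a Selmer module of rank $1$ and by one period $\pi_\cG$ for each family. Such periods were introduced by Darmon--Rotger \cite{DR}. The idea of comparing the two reciprocity laws at an Eisenstein point is used for quadratic $\chi$ in \cite{BDV,BSTW}.

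\subsubsection{Transfer from a CM family}
We first apply this comparison to $\cF_\chi$ and a CM family $\cF_\epsilon$, both at their Eisenstein points. Theorem \ref{thm:product} evaluates both $L$-functions there, which shows that $c_\chi\pi_{\cF_\chi}$ in weight $1$ is independent of $\chi$ modulo $\Qb^\times$. A second comparison, with the family of $A$, then carries Theorem \ref{thm:CM} from $\epsilon$ to $\chi$.

\subsection*{Notation}
We fix embeddings of $\Qb$ into $\mathbb{C}$ and $\Qb_p$, and a sufficiently large finite extension $F$ of $\Q_p$. We write $x\sim y$ if $x\in\Qb^\times y$. The Gauss sum of a primitive character $\theta$ is $\tau(\theta)$, and $\phi$ is Euler's function.

We view $\Z$ as a dense subset of $\cW=\Z/(p-1)\times\Z_p$. For $x\in\Z_p^\times$, the function $x^s$ extends continuously to $s\in\cW$. Unless stated otherwise, limits are taken in $\cW$ or in $\Qb_p$. The $p$-adic sup norm of a $q$-expansion $H$ is $\|H\|$, and $\langle g,h\rangle_\Gamma$ is the integral of $g\bar h\,y^{k-2}dx\,dy$ over a fundamental domain for $\Gamma$.

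\section{Hida families and their $p$-adic $L$-functions}

\subsection{Kubota--Leopoldt functions}
Let $\theta$ be a primitive character of conductor $C$ prime to $p$. For $j\geq1$ with $(-1)^j=\theta(-1)$, the functional equation reads
\begin{equation}\label{eq:FE}
\frac{2\Gamma(j)}{(-2\pi i)^j}L(\theta,j)=\tau(\theta)C^{-j}L(\bar\theta,1-j).
\end{equation}

\begin{definition}
On the half of $\cW$ where $(-1)^s=-\theta(-1)$, let $Z(\theta,s)$ be the Kubota--Leopoldt function with $Z(\theta,j)=(1-\theta(p)p^{-j})L(\theta,j)$ for integers $j\leq0$. On the other half, put
\begin{equation}\label{eq:Z}
Z(\theta,s)=\tau(\theta)C^{-s}Z(\bar\theta,1-s)\qquad\big((-1)^s=\theta(-1)\big).
\end{equation}
\end{definition}

Each $Z(\theta,s)$ has finitely many zeros. The only poles occur for $\theta=1$ and $s\in\{0,1\}$. We have $Z(1,s)=\zeta_p(s)$ near $1$, and $Z(\chi,s)=L_p(\chi\omega,s)$ near $0$ for $\chi$ exceptional. Hence, as $k\to1$ through integers $k\geq3$,
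\begin{equation}\label{eq:edge_limits}
\frac{L(\chi,1-k)}{1-k}\to\cL(\chi)L(\chi,0),\qquad(1-k)\zeta(2-k)\to1-\frac1p.
\end{equation}

\subsection{The families through $f_\chi$}
For primitive characters $\psi,\theta$ with $\psi\theta(-1)=(-1)^k$, let $E_k(\psi,\theta)$ be the Eisenstein series with $n$-th coefficient $\sum_{d\mid n}\psi(n/d)\theta(d)d^{k-1}$. The constant term of $E_k(1,\theta)$ is $\frac12L(\theta,1-k)$.

\begin{theorem}[\cite{BDP}]\label{thm:BDP}
Let $\chi$ be exceptional. The cuspidal eigencurve of tame level $N$ is \'etale over the weight space at $f_\chi$. The ordinary families through $f_\chi$ are the cuspidal family $\cF_\chi$ and the families of $E_k(1,\chi)$ and $E_k(\chi,1)$. Moreover, $\cL(\chi)$ and $\cL(\chi)+\cL(\bar\chi)$ are nonzero.
\end{theorem}

For an integer $k\geq3$ close to $1$ in $\cW$, the weight $k$ member of $\cF_\chi$ is the ordinary stabilization of a newform $g_k=\sum a_nq^n\in S_k(N,\chi)$. Note that $k$ is odd. The newform $g_k^*=\sum\bar a_nq^n$ is the one attached to $g_k\otimes\bar\chi$. For primes $\ell\mid N$ we have $\bar a_\ell=\ell^{k-1}/a_\ell\to1$, so the twisted family passes through $f_{\bar\chi}$. By uniqueness, $g_k^*$ corresponds to $\cF_{\bar\chi}$.

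From now on, a \emph{family} is a primitive cuspidal Hida family, considered near a base point at which the cuspidal eigencurve is \'etale over the weight space. The base point of $\cF_\chi$ is $f_\chi$. By Hida's theory, every classical point of weight at least $2$ can also serve as a base point.

\subsection{Rankin--Selberg $p$-adic $L$-functions}
Given families $\cG,\cH$, let $L_p(\cG,\cH)(k,l,s)$ be Hida's function \cite{Hi88}, normalized as in \cite[\S2.7 and Theorem 7.7.2]{KLZ}. Here $k,l$ are the weights of $\cG,\cH$, and $s\in\cW$. To construct it, one multiplies $\cH$ by a family of $p$-depleted Eisenstein series, takes the trace and the ordinary projection, and extracts the coefficient of the dual family of $\cG$. The product is a family of cusp forms, and on these the last operation is regular at the base point, by \'etaleness. So $L_p(\cG,\cH)$ is analytic for $k,l$ near the weights of the base points.

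We need the interpolation formula only when the second form is $f_{\chi'}$, with $\chi'$ exceptional. It is valid there because $f_{\chi'}$ is a classical modular form (see \cite[\S7.7]{KLZ}); the Rankin--Selberg integral requires only the first form to be cuspidal. Put $L(g,\psi,s)=\sum a_n(g)\psi(n)n^{-s}$ and
\[\Lambda(g,\psi,j)=\frac{\Gamma(j)}{(-2\pi i)^j}L(g,\psi,j),\qquad\Lambda(g,j)=\Lambda(g,1,j).\]
Let $g$ be a newform of weight $k$ and level $N_g$ prime to $p$ whose stabilization lies in $\cG$. Let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$, with $\alpha$ a unit. For $1\leq j\leq k-1$,
\begin{equation}\label{eq:interpolation}
L_p(\cG,\cF_{\chi'})(k,1,j)=\frac{e_p(g,j)^2}{(1-\frac\beta\alpha)(1-\frac\beta{p\alpha})}\cdot\frac{(-1)^j\Lambda(g,j)\Lambda(g,\chi',j)}{(-2i)^{k-1}\langle g,g\rangle_{\Gamma_1(N_g)}},
\end{equation}
where $e_p(g,j)=(1-p^{j-1}/\alpha)(1-\beta/p^j)$.

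If $h$ is an ordinary newform of weight $2$ and level prime to $p$, and $\cH$ is the family based at its stabilization, we put
\[L_p(f_\chi,h,1)=L_p(\cF_\chi,\cH)(1,2,1).\]
When $h$ is the newform of $A$, this defines $L_p(f_\chi,A,1)$.

\begin{remark}\label{rem:integral}
Let $d=q\frac{d}{dq}$, let $e$ be the ordinary projector, and let $[p]$ denote $p$-depletion. For the newform $h$ of $A$, the Eisenstein family in Hida's construction specializes at $(1,2,1)$ to $d^{-1}G^{[p]}$, where $G$ is a classical Eisenstein series of weight $1$. Since $e\circ d=0$, we have
\[e(h\cdot d^{-1}G^{[p]})=-e(d^{-1}h^{[p]}\cdot G).\]
The coefficient of $f_{\bar\chi}$ in the trace of the right-hand side is an iterated integral in the sense of \cite{DLR}. The hypotheses and the right-hand side of Theorem \ref{thm:main} are symmetric in $\chi$ and $\bar\chi$.
\end{remark}

\section{A product formula in weight $1$}
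Throughout this section $\chi$ is exceptional, and $k$ tends to $1$ through integers $k\geq3$. We put
\[\Omega_k=(2i)^{k-1}\langle g_k,g_k\rangle_{\Gamma_0(N)},\]
which is unchanged when $g_k$ is replaced by $g_k^*$. For integers $j$ varying with $k$, the notation $j\rightsquigarrow s$ means that $j\to s$ in $\cW$, while $j$ and $k-j$ tend to $+\infty$ in $\mathbb{R}$. Such sequences exist for every $s\in\cW$.

\subsection{Cancellation of poles}
Since $\chi$ is primitive, $M_k(N,\bar\chi)$ has a basis consisting of normalized newforms and Eisenstein series $E_k(\psi,\theta)$. For $H\in M_k(N,\bar\chi)$ with algebraic coefficients, let $a(H)$, $b(H)$ and $c(H)$ be its coordinates on $g_k^*$, $E_k(1,\bar\chi)$ and $E_k(\bar\chi,1)$.

\begin{lemma}\label{lem:poles}
There are a constant $C_0$ and numbers $\nu_k\to1$ such that, for $k$ close enough to $1$ and every $H$ as above,
\[\big|a(H)+\nu_k\big(b(H)+c(H)\big)\big|_p\leq C_0\|H\|.\]
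\end{lemma}
\begin{proof}
Let $\tilde\T$ be the Hecke algebra of all ordinary families of tame level $N$ and character $\bar\chi$. It is finite over the Iwasawa algebra, and it acts on the ordinary forms of weight $k$ by operators of norm at most $1$ \cite[Chapter 7]{Hi93}. The ring $R$ of germs of analytic functions at $k=1$ is henselian, so $\tilde\T\otimes R$ is a product of local rings. Let $e_f$ be the idempotent of the factor corresponding to $f_{\bar\chi}$. It is a finite $R$-linear combination of elements of $\tilde\T$, so its specializations $e_f(k)$ have norm at most some $C_0$ near $k=1$.

By Theorem \ref{thm:BDP}, for $k$ close to $1$ the operator $e_f(k)$ projects onto the span of the ordinary stabilizations of our three eigenforms. The ordinary projector $e$ sends an eigenform of level prime to $p$ to $(1-\beta/\alpha)^{-1}$ times its stabilization. The first Fourier coefficient of $e_f(k)eH$ is therefore
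\[\frac{a(H)}{1-p^{k-1}\alpha_k^{-2}}+\frac{b(H)+c(H)}{1-p^{k-1}},\]
where $\alpha_k$ is the unit root of $g_k^*$. It has absolute value at most $C_0\|H\|$, and $p^{k-1}\to0$.
\end{proof}

\subsection{Two products of Eisenstein series}
Let $\psi$ be a primitive character of conductor $M$ prime to $Np$. Let $j$ be an integer with $(-1)^j=-\psi(-1)$ such that either $3\leq j\leq k-3$, or $\psi=1$ and $j=1$. Define
\[H_{\psi,j}=\mathrm{Tr}^{\Gamma_0(NM)}_{\Gamma_0(N)}\Big(E_j(1,\overline{\chi\psi})\,E_{k-j}(1,\psi)\Big)\in M_k(N,\bar\chi).\]

\begin{lemma}\label{lem:rankin}
We have
\[a(H_{\psi,j})=\frac{(NM)^j}{\tau(\chi\psi)}\cdot\frac{\Lambda(g_k,\psi,j)\Lambda(g_k,k-1)}{\Omega_k}.\]
\end{lemma}
\begin{proof}
This is Rankin's method, for which we refer to \cite[\S2]{Sh76}. We have
\begin{equation}\label{eq:poincare}
E_j(1,\overline{\chi\psi})=\tfrac12L(\overline{\chi\psi},1-j)\sum_{\Gamma_\infty\backslash\Gamma_0(NM)}\chi\psi(d)(cz+d)^{-j},
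\end{equation}
with Hecke's regularization if $j=1$. The coefficients $b_n$ of $E_{k-j}(1,\psi)$ satisfy
\[\sum_n a_nb_nn^{-s}=\frac{L(g_k,s)L(g_k,\psi,s-k+j+1)}{L(\chi\psi,2s+2-2k+j)}.\]
Unfolding leads to the value of this series at $s=k-1$:
\[\langle H_{\psi,j},g_k^*\rangle_{\Gamma_0(N)}=\frac{L(\overline{\chi\psi},1-j)}{2L(\chi\psi,j)}\cdot\frac{\Gamma(k-1)}{(4\pi)^{k-1}}L(g_k,k-1)L(g_k,\psi,j).\]
Now apply \eqref{eq:FE} and divide by $\langle g_k^*,g_k^*\rangle_{\Gamma_0(N)}$.
\end{proof}

\begin{proposition}\label{prop:limits}\
\begin{enumerate}
\item Let $s\in\cW\setminus\{0,1\}$ satisfy $(-1)^s=-\psi(-1)$, and let $j\rightsquigarrow s$. Then
\[L(\bar\chi,1-k)\,\frac{\Lambda(g_k,\psi,j)\Lambda(g_k,k-1)}{\Omega_k}\to-\frac12Z(\psi,s)Z(\chi\psi,s).\]
\item We have
\[L(\chi,1-k)L(\bar\chi,1-k)\,\frac{\Lambda(g_k,1)\Lambda(g_k,k-1)}{\Omega_k}\to-\frac{\tau(\chi)}{2N}\,c_\chi.\]
\end{enumerate}
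\end{proposition}
\begin{proof}
In our basis, only $E_k(1,\bar\chi)$ has a nonzero constant term at $\infty$, and only $E_k(\bar\chi,1)$ has one at $0$.

(1) Put $H=H_{\psi,j}$. Since $j\geq3$, the series \eqref{eq:poincare} vanishes at every cusp of $\Gamma_0(NM)$ other than $\infty$, and that cusp has width $1$. Hence
\[c(H)=0,\qquad b(H)=\frac{L(\overline{\chi\psi},1-j)L(\psi,1-k+j)}{2L(\bar\chi,1-k)}.\]
The two factors in the numerator tend to $Z(\overline{\chi\psi},1-s)$ and $Z(\psi,s)$. In particular, the two Eisenstein series defining $H$ have bounded norm. As $p\nmid NM$, the $q$-expansion principle shows that the trace does not increase the norm, so $\|H\|$ is bounded. Since $L(\bar\chi,1-k)\to0$, Lemma \ref{lem:poles} gives
\[L(\bar\chi,1-k)\,a(H)\to-\tfrac12Z(\overline{\chi\psi},1-s)Z(\psi,s).\]
We conclude by Lemma \ref{lem:rankin} and \eqref{eq:Z}.

(2) Put $H=H_{1,1}=E_1(1,\bar\chi)E_{k-1}(1,1)$, and recall that $E_1(1,\bar\chi)=E_1(\bar\chi,1)$. As $z$ tends to $0$ along the imaginary axis, we have, for odd $r\geq1$,
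\[z^rE_r(\bar\chi,1)\to\frac{\tau(\bar\chi)}{2N^r}L(\chi,1-r),\qquad z^{k-1}E_{k-1}(1,1)\to\frac{\zeta(2-k)}2.\]
The constant terms of $H$ at $\infty$ and $0$ thus give
\[b(H)=\frac{L(\bar\chi,0)\zeta(2-k)}{2L(\bar\chi,1-k)},\qquad c(H)=N^{k-1}\,\frac{L(\chi,0)\zeta(2-k)}{2L(\chi,1-k)}.\]
Let $D_k=L(\chi,1-k)L(\bar\chi,1-k)$. By \eqref{eq:edge_limits}, $D_k(b(H)+c(H))\to c_\chi/2$. Moreover, $|D_k|_p=O(|k-1|_p^2)$ and $\|H\|=O(|k-1|_p^{-1})$. Lemma \ref{lem:poles} yields $D_k\,a(H)\to-c_\chi/2$, and Lemma \ref{lem:rankin} finishes the proof.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:product}
Let $\psi_1,\psi_2$ be primitive characters of conductors prime to $Np$. Let $s_1,s_2\in\cW\setminus\{0,1\}$ satisfy $(-1)^{s_1}=-\psi_1(-1)$ and $(-1)^{s_2}=\psi_2(-1)$, and let $j_r\rightsquigarrow s_r$. Then
\[\frac{\Lambda(g_k,\psi_1,j_1)\Lambda(g_k,\psi_2,j_2)}{\Omega_k}\to-\frac1{2c_\chi}\prod_{r=1}^2Z(\psi_r,s_r)Z(\chi\psi_r,s_r).\]
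\end{theorem}
\begin{proof}
Write $(\psi,j,s)$ for $(\psi_2,j_2,s_2)$, and $M$ for the conductor of $\psi$. By Proposition \ref{prop:limits}(2), the values at $1$ and $k-1$ by which we divide below are nonzero for $k$ close to $1$. In view of Proposition \ref{prop:limits}(1), it suffices to prove that
\begin{equation}\label{eq:other_sign}
\frac{\Lambda(g_k,\psi,j)}{L(\bar\chi,1-k)\Lambda(g_k,k-1)}\to\frac{Z(\psi,s)Z(\chi\psi,s)}{c_\chi}.
\end{equation}

Define $w_k$ by $N^{k/2}(Nz)^{-k}g_k(-1/Nz)=w_kg_k^*(z)$. The functional equation \cite[\S7.3]{Iw} is
\begin{equation}\label{eq:FE2}
\Lambda(g_k,\psi,j)=(-1)^jw_k(NM^2)^{\frac k2-j}\chi(M)\psi(N)\frac{\tau(\psi)^2}M\Lambda(g_k^*,\bar\psi,k-j).
\end{equation}
Dividing it by the same equation for $(1,k-1)$, we obtain
\[\frac{\Lambda(g_k,\psi,j)}{\Lambda(g_k,k-1)}=\gamma_k\,\frac{\Lambda(g_k^*,\bar\psi,k-j)}{\Lambda(g_k^*,1)},\]
where $\gamma_k$ tends to $\gamma=(-1)^sN^{-s}M^{-2s}\chi(M)\psi(N)\tau(\psi)^2$.

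Apply both parts of Proposition \ref{prop:limits} to $\bar\chi$, with the character $\bar\psi$ and $k-j\rightsquigarrow1-s$, and take the quotient. The left-hand side of \eqref{eq:other_sign} then tends to
\[\frac{\gamma N}{\tau(\bar\chi)c_\chi}\,Z(\bar\psi,1-s)\,Z(\overline{\chi\psi},1-s).\]
By \eqref{eq:Z} and the multiplicativity of Gauss sums,
\begin{align*}
Z(\bar\psi,1-s)&=\tau(\psi)^{-1}M^sZ(\psi,s),\\
Z(\overline{\chi\psi},1-s)&=\bar\chi(M)\bar\psi(N)\tau(\bar\chi)\tau(\bar\psi)(NM)^{s-1}Z(\chi\psi,s).
\end{align*}
The elementary factors multiply to $(-1)^s\tau(\psi)\tau(\bar\psi)/M=1$, which proves \eqref{eq:other_sign}.
\end{proof}

\begin{corollary}\label{cor:rankin}
Let $s\in\cW\setminus\{0,1\}$.
\begin{enumerate}
\item If $\chi'$ is exceptional of conductor prime to $N$, then
\[L_p(\cF_\chi,\cF_{\chi'})(1,1,s)=\frac{(-1)^{s-1}}{\phi(N)c_\chi}Z(1,s)Z(\chi,s)Z(\chi',s)Z(\chi\chi',s).\]
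\item With $P_N(s)=\prod_{\ell\mid N}(1-\ell^{-s})$, we have
\[L_p(\cF_\chi,\cF_{\bar\chi})(1,1,s)=\frac{(-1)^{s-1}}{\phi(N)c_\chi}P_N(s)Z(1,s)^2Z(\chi,s)Z(\bar\chi,s).\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $j\rightsquigarrow s$ in \eqref{eq:interpolation}. The Euler factors at $p$ tend to $1$, and the period in the denominator equals $\frac12\phi(N)\Omega_k$. Part (1) follows from Theorem \ref{thm:product} with $\{\psi_1,\psi_2\}=\{1,\chi'\}$, ordered according to the parity of $s$.

For (2), we have $\Lambda(g_k,\bar\chi,j)=\prod_{\ell\mid N}(1-\bar a_\ell\ell^{-j})\Lambda(g_k^*,j)$, and the product over $\ell$ tends to $P_N(s)$. Since $\chi$ is primitive and odd, $w_k=-\tau(\chi)\bar a_NN^{-k/2}$ by \cite[Theorem 6.29]{Iw}. So \eqref{eq:FE2} gives
\[\Lambda(g_k^*,j)=(-1)^j\,\frac{N^{k-j}}{\tau(\chi)\bar a_N}\,\Lambda(g_k,k-j).\]
Apply Theorem \ref{thm:product} with trivial characters and $\{j_1,j_2\}=\{j,k-j\}$. It remains to use $\bar a_N\to1$ and the identities
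\[Z(1,1-s)=Z(1,s),\qquad(-1)^s\frac{N^{1-s}}{\tau(\chi)}Z(\chi,1-s)=Z(\bar\chi,s).\]
They hold for both parities of $s$, by \eqref{eq:Z} and $\tau(\chi)\tau(\bar\chi)=-N$.
\end{proof}

\section{The adjoint $p$-adic $L$-function}
In this section $\chi$ is exceptional and $\chi^2\neq1$.

\subsection{Factorization}
Let $L_p(\ad\cF_\chi)(k,s)$ be the primitive adjoint $p$-adic $L$-function of Schmidt and Hida \cite{Hi90}. Dasgupta's theorem \cite{Das} states that, in classical weights $k\geq3$,
\begin{equation}\label{eq:dasgupta}
L_p(\cF_\chi,\cF_{\bar\chi})(k,k,s+k-1)=P_N(s)\,Z(1,s)\,L_p(\ad\cF_\chi)(k,s).
\end{equation}
The factor $P_N(s)$ appears because the left-hand side is imprimitive at $N$. Conventions for the adjoint function differ by signs and powers of $2$, and we fix ours by \eqref{eq:dasgupta}. We put $L_p(\ad f_\chi,s)=L_p(\ad\cF_\chi)(1,s)$, as in \cite[\S5.2]{Mak}.

\begin{theorem}\label{thm:adjoint}
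As analytic functions on $\cW$,
\[c_\chi\,L_p(\ad f_\chi,s)=\frac{(-1)^{s-1}}{\phi(N)}\,Z(1,s)Z(\chi,s)Z(\bar\chi,s).\]
\end{theorem}
\begin{proof}
Let $k\to1$ in \eqref{eq:dasgupta} and apply Corollary \ref{cor:rankin}(2). This proves the formula outside the finite set of zeros and poles of $P_N(s)Z(1,s)$, and hence everywhere.
\end{proof}

Theorem \ref{thm:intro_adjoint} follows by applying \eqref{eq:Z} to $\chi$ and $\bar\chi$.

\subsection{Iwasawa invariants}
We now restrict to the branch containing $s=1$, and use the notation of \cite{Mak}. Thus $\T$ is the local cuspidal Hecke algebra at $f_\chi$, the ring $\I$ is the normalization of the component of $\cF_\chi$, and $c_g^0$ is the congruence number of a member $g$ of that component. Let $\lambda_\chi$ be the $\lambda$-invariant of $L_p(\chi\omega,s)$.

\begin{corollary}\label{cor:mu}
Assume that $p\nmid\phi(N)$, that $\T$ is Gorenstein, and that $c^0_{f_\chi}/c_\chi$ is a unit. For every classical member $g$ of $\cF_\chi$ of weight at least $2$, the specialization $c_g^0L_p(\ad g,s)$ has
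\[\mu=0,\qquad\lambda=\lambda_\chi+\lambda_{\bar\chi}-1.\]
\end{corollary}

By \cite[Theorem 3.3.2]{Mak} and its proof, the last two assumptions hold whenever the hypotheses of that theorem do.

\begin{proof}
Since $\T\otimes\I$ is self-dual over $\I$, the annihilator of the kernel of $\T\otimes\I\to\I$ is free of rank $1$, and its formation commutes with base change. So the congruence ideal has a generator $t\in\I$ that specializes to a congruence number at every point.

Put $T=(1+p)^{s-1}-1$. By \cite{Hi90}, as recalled in \cite[\S5.2]{Mak}, $tL_p(\ad\cF_\chi)$ lies in $\I[[T]]$. As $\I$ is local, all its specializations have the same reduction. By Theorem \ref{thm:intro_adjoint}, the specialization at $f_\chi$ is a unit times
\[\zeta_p(s)L_p(\chi\omega,1-s)L_p(\bar\chi\omega,1-s).\]
Here $T\zeta_p$ is a unit, and the other two factors have $\mu=0$ by \cite{FW}.
\end{proof}

\section{Beilinson--Flach classes and the elliptic Stark conjecture}

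\subsection{Lattices}
Let $\cG$ be a family with base point of weight $k_0$, and put $t=k-k_0$. Let $V_\cG$ be its irreducible Galois representation over $F((t))$, normalized so that arithmetic Frobenius at $\ell$ has trace $a_\ell(\cG)$. It contains a $G_{\Q_p}$-stable line $V_\cG^+$ with unramified quotient $V_\cG^-$.

We choose a Galois-stable $F[[t]]$-lattice $T_\cG$, and bases $v^\pm$ of the induced lattices $T_\cG^\pm$. For $\cF_\chi$ we make the following choice, obtained by the argument of \cite{DDP} and \cite[\S2.7]{Mak}.

\begin{lemma}\label{lem:lattice}
There is a stable lattice $T\subset V_{\cF_\chi}$ with a basis $e_1,e_2$ such that $T^+$ is spanned by $e_1+e_2$, and $G_\Q$ acts on $e_1$ and $e_2$ modulo $t$ by $1$ and $\chi$ respectively.
\end{lemma}
\begin{proof}
Take eigenvectors $e_1,e_2$ of complex conjugation with eigenvalues $1,-1$, and let $(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ be the resulting matrix entries. The trace is congruent to $1+\chi$ modulo $t$. So $a,d$ take values in $F[[t]]$, with $a\equiv1$ and $d\equiv\chi$. The modules $B,C$ spanned by the values of $b,c$ satisfy $BC\subseteq(t)$, and they are nonzero by irreducibility. Hence they are fractional ideals.

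The reduction of $b$ in $B/tB$ defines a cocycle for $\chi^{-1}$. It is nonzero and vanishes on complex conjugation, so it is not a coboundary. Its restriction to the field cut out by $\chi$ is thus a nonzero homomorphism to an $F$-line. Such a homomorphism is unramified outside $p$. If it vanished on $G_{\Q_p}$, it would by equivariance be unramified everywhere, contrary to the finiteness of the class group. Therefore $b(G_{\Q_p})$ spans $B$. In the same way, $c(G_{\Q_p})$ spans $C$.

It follows that neither $e_1$ nor $e_2$ spans $V^+$, and after rescaling we may assume that $e_1+e_2$ does. On $G_{\Q_p}$, the function $a+b=c+d$ is then the character of $V^+$, which is trivial modulo $t$. As $\chi$ is trivial on $G_{\Q_p}$, we get $B,C\subseteq(t)$.
\end{proof}

For this lattice we take $v^+=e_1+e_2$, and we let $v^-$ be the image of $e_1$. The image of $e_2$ is then $-v^-$.

\subsection{The two reciprocity laws}
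Let $\cG,\cH$ be families with parameters $t_1,t_2$, and let $j_0\in\Z$. Put $S=F[[t_1,t_2,s-j_0]]$, with maximal ideal $\mathfrak m$, and consider the free $S$-module of rank $4$
\[W=T_\cG\otimes T_\cH(1-s).\]
Its graded pieces at $p$ are denoted $W^{\pm\pm}$, and a subscript $0$ means reduction modulo $\mathfrak m$. Global cohomology is that of the Galois group of the maximal extension of $\Q$ unramified outside a sufficiently large finite set. Cohomology with coefficients in $W$ is the inverse limit of that of the $W/\mathfrak m^nW$.

If $\HH^0$ and $\HH^2$ vanish for the reduction of a free representation over $S$, then its $\HH^1$ is free and commutes with passing to quotients of $S$. Indeed, by d\'evissage, tensoring with a module of finite length and taking $\HH^1$ is then an exact functor. We will use this under the following two conditions.
\begin{enumerate}
\item[(L)] None of $W_0^{--}$, $W_0^{-+}$, $W_0^{+-}$ is the trivial or the cyclotomic character of $G_{\Q_p}$.
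\item[(G)] $\HH^0(\Q,W_0)=\HH^2(\Q,W_0)=0$, the space $\HH^1(\Q,W_0)$ has dimension $2$, and its image in $\HH^1(\Q_p,W_0^{--})$ is nonzero.
\end{enumerate}

Under (L), the local $\HH^1$ of each of the three graded pieces is free of rank $1$. Let $\mathcal S$ be the kernel of $\HH^1(\Q,W)\to\HH^1(\Q_p,W^{--})$. A class $\xi\in\mathcal S$ has well-defined components $\xi^{-+}\in\HH^1(\Q_p,W^{-+})$ and $\xi^{+-}\in\HH^1(\Q_p,W^{+-})$. Perrin-Riou's logarithm \cite[\S8.2]{KLZ} gives isomorphisms
\[\Log\colon\HH^1(\Q_p,W^{-+})\to S,\qquad\Log\colon\HH^1(\Q_p,W^{+-})\to S,\]
which commute with specialization.

These maps depend on the vectors $v^\pm$ and on bases of the Dieudonn\'e modules of the unramified twists of $T_\cG^\pm$ and $T_\cH^\pm$. We fix such bases once for each family. For $\cF_\chi$, the unramified characters are trivial modulo $t$, and we choose bases that reduce to $1$.

Write $x\doteq y$ if $x=uy$ for a unit $u\in S$ with algebraic constant term.

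\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
To each family $\cG$ are attached elements $\eta_\cG,\omega_\cG\in F((t))^\times$ with the following property. For any $\cG,\cH,j_0$ satisfying \textup{(L)}, there is $\kappa\in\mathcal S\otimes_S\Frac(S)$ such that
\[\eta_\cG\omega_\cH\Log(\kappa^{-+})\doteq L_p(\cG,\cH),\qquad\omega_\cG\eta_\cH\Log(\kappa^{+-})\doteq L_p(\cH,\cG).\]
\end{theorem}
\begin{proof}
Take the Beilinson--Flach class of \cite[\S8.1]{KLZ}, and divide it by its smoothing factor, which is nonzero and symmetric in $\cG$ and $\cH$. Over $\Frac(S)$ the choice of lattices plays no role. The class lies in $\mathcal S\otimes\Frac(S)$ by \cite[Proposition 8.1.7]{KLZ}.

The elements $\eta_\cG,\omega_\cG$ are the values on our bases of the functionals of \cite[Proposition 10.1.1]{KLZ}, with the Atkin--Lehner pseudo-eigenvalue absorbed into $\eta_\cG$. The first formula is \cite[Theorem 10.2.2]{KLZ}. The second is the same theorem for the pair $(\cH,\cG)$, since exchanging the two modular curves changes the class only by a sign on each branch.
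\end{proof}

We call $\pi_\cG=\eta_\cG/\omega_\cG$ the \emph{period} of $\cG$, and write $\pi_\chi$ for the period of $\cF_\chi$.

\begin{lemma}\label{lem:ratio}
Assume \textup{(L)} and \textup{(G)}. Then $\mathcal S$ is free of rank $1$, and its formation commutes with passing to quotients of $S$. For any generator $\xi$,
\begin{equation}\label{eq:ratio}
\pi_\cH\Log(\xi^{+-})\,L_p(\cG,\cH)\doteq\pi_\cG\Log(\xi^{-+})\,L_p(\cH,\cG).
\end{equation}
\end{lemma}
\begin{proof}
By Nakayama's lemma, $\mathcal S$ is the kernel of a surjection $S^2\to S$, which gives the first assertion. Write $\kappa=r\xi$ with $r\in\Frac(S)$. By Theorem \ref{thm:KLZ}, both sides of \eqref{eq:ratio} are $\doteq r\,\eta_\cG\eta_\cH\Log(\xi^{-+})\Log(\xi^{+-})$.
\end{proof}

\subsection{The period at an Eisenstein point}

\begin{proposition}\label{prop:period}
Let $\chi,\chi'$ be exceptional characters with coprime conductors. Then $\pi_\chi$ and $\pi_{\chi'}$ are units of $F[[t]]$, and
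\[c_\chi\,\pi_\chi(0)\sim c_{\chi'}\,\pi_{\chi'}(0).\]
\end{proposition}
\begin{proof}
Let $\theta$ range over $1,\chi,\chi',\chi\chi'$. The groups $\HH^2(\Q,F(\theta^{\pm1})(n))$ vanish for all but finitely many $n\in\Z$ \cite{Sch}. We may therefore choose an odd integer $n\neq1$ such that, for all four $\theta$,
\[\HH^2(\Q,F(\theta)(n))=\HH^2(\Q,F(\bar\theta)(1-n))=0,\qquad Z(\theta,1-n)\neq0.\]
By the Euler characteristic formula, $\HH^1(\Q,F(\theta)(n))$ is a line for even $\theta$ and is zero for odd $\theta$. The local $\HH^1$ vanishes at primes other than $p$. Poitou--Tate duality then shows that each of the two lines maps isomorphically to $\HH^1(\Q_p,F(n))$.

Take $\cG=\cF_\chi$, $\cH=\cF_{\chi'}$ and $j_0=1-n$. By Lemma \ref{lem:lattice}, $W_0=\bigoplus_\theta F(\theta)(n)$, and (L) and (G) hold. The even characters $1$ and $\chi\chi'$ correspond to $e_1\otimes e_1'$ and $e_2\otimes e_2'$. So the reduction of a generator of $\mathcal S$ has the form
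\[\xi_0=x\cdot e_1\otimes e_1'+y\cdot e_2\otimes e_2',\]
and the vanishing of its image in $\HH^1(\Q_p,W_0^{--})$ says that the localizations satisfy $y_p=-x_p\neq0$. Projecting the first factor to its unramified quotient gives $x_p\cdot v^-\otimes(e_1'+e_2')$. Projecting the second gives $x_p\cdot(e_1+e_2)\otimes v'^-$. Thus $\xi_0^{-+}=\xi_0^{+-}=x_p$, and $\Log(\xi^{-+})$ and $\Log(\xi^{+-})$ are units with the same constant term.

By Corollary \ref{cor:rankin}(1), $L_p(\cF_\chi,\cF_{\chi'})$ and $L_p(\cF_{\chi'},\cF_\chi)$ are units of $S$. Their constant terms contain the same four values $Z(\theta,j_0)$, so the quotient of the first by the second has constant term $\sim c_{\chi'}/c_\chi$. By \eqref{eq:ratio}, the same holds for $\pi_\chi(t_1)/\pi_{\chi'}(t_2)$, which is in particular a unit of $S$. As $t_1$ and $t_2$ are independent variables, both periods have order $0$.
\end{proof}

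\subsection{Independence of the character}
Let $h$ be an ordinary newform of weight $2$, of any nebentype and of level $N_h$ prime to $p$. Let $\cH$ be its family, and put $V=T_\cH/tT_\cH$.

\begin{theorem}\label{thm:independence}
Assume that the Bloch--Kato Selmer groups of $V$ and $V^*(1)$ have dimension $1$ and inject into the local cohomology at $p$. Let $\chi,\chi'$ be exceptional characters whose conductors are prime to each other and to $N_h$, with $L(h,\chi,1)L(h,\chi',1)\neq0$. Then
\[c_\chi\,L_p(f_\chi,h,1)\sim c_{\chi'}\,L_p(f_{\chi'},h,1).\]
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:ratio} to $\cF_\chi$, $\cH$ and $j_0=1$, so that $W_0=V\oplus V(\chi)$.

\emph{Step 1: the hypotheses.} The unit root of $h$ has complex absolute value $\sqrt p$. Hence (L) holds, and the Bloch--Kato subspace of $\HH^1(\Q_p,V)$ is $\HH^1(\Q_p,V^+)$.

Both $V$ and $V(\chi)$ occur in Tate modules of abelian varieties. So their local $\HH^0$ and $\HH^2$ vanish at every prime, and their local $\HH^1$ vanishes away from $p$. The Selmer groups of $V(\chi)$ and of its dual are zero by \cite[Theorem 14.2]{Kato}. Together with our assumption, Poitou--Tate duality gives $\HH^2(\Q,W_0)=0$. By the Euler characteristic formula, $\HH^1(\Q,V)$ and $\HH^1(\Q,V(\chi))$ are lines. The first is the Selmer group, and maps isomorphically to $\HH^1(\Q_p,V^+)$. The second maps isomorphically to $\HH^1(\Q_p,V^-)$. This proves (G).

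\emph{Step 2: restriction to weight $1$.} By Proposition \ref{prop:period}, we may set $t_1=0$ in \eqref{eq:ratio}. Put $S'=S/(t_1)$, and let $U=T_\cH(1-s)$, a representation over $S'$. Then
\[W/t_1W=Ue_1\oplus U(\chi)e_2.\]
Choose a generator $x$ of $\HH^1(\Q,U)$, independently of $\chi$, and a generator $y$ of $\HH^1(\Q,U(\chi))$. Since $\chi(p)=1$, both localize to $\HH^1(\Q_p,U)$. Let $x^-,y^-$ be their images in $\HH^1(\Q_p,U^-)$. By Step 1, $y^-$ is a generator, and $x^-=\nu y^-$ for some $\nu$ in the maximal ideal of $S'$.

The class $\xi=xe_1+\nu ye_2$ generates $\mathcal S/t_1\mathcal S$, and
\[\xi^{+-}=x^-,\qquad\xi^{-+}=x_p-\nu y_p.\]
Put $\Theta=\pi_\cH\Log(x^-)$ and $u_\chi=\Log(x_p-\nu y_p)$. The element $\Theta$ does not depend on $\chi$. The element $u_\chi$ is a unit of $S'$, and its constant term does not depend on $\chi$ either, because $\nu$ vanishes at the origin. Equation \eqref{eq:ratio} becomes
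\begin{equation}\label{eq:weight_one}
\Theta\cdot L_p(\cF_\chi,\cH)(1,l,s)\doteq\pi_\chi(0)\,u_\chi\,L_p(\cH,\cF_\chi)(l,1,s).
\end{equation}
The same equation holds for $\chi'$.

\emph{Step 3: comparing the right-hand sides.} Let $h_l$ be the newform of weight $l$ in $\cH$. The construction of Mazur--Kitagawa and Greenberg--Stevens \cite{GS} provides analytic functions $M_\chi$ and $M_{\chi'}$ near $(2,1)$ with the following property. At integer points with $1\leq j<l$, the value $M_\chi(l,j)$ is $e_p(h_l,j)\Lambda(h_l,\chi,j)$ multiplied by a ratio of periods. This ratio depends only on $l$, is the same for $\chi'$ because both characters are odd, and is nonzero for $l=2$.

Hence $M_\chi$ and $M_{\chi'}$ are units of $S'$. Their quotient has constant term $L(h,\chi,1)/L(h,\chi',1)$, which is algebraic by \cite{Sh77}. By \eqref{eq:interpolation} and the density of integer points,
\[L_p(\cH,\cF_\chi)(l,1,s)=\frac{M_\chi}{M_{\chi'}}\,L_p(\cH,\cF_{\chi'})(l,1,s).\]
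These functions are not identically zero, as one sees by evaluating \eqref{eq:interpolation} at a nearby point with $l/2+1<j<l-1$.

So the right-hand side of \eqref{eq:weight_one} is nonzero, and $\Theta\neq0$. Comparing \eqref{eq:weight_one} for $\chi$ and $\chi'$, we find
\[L_p(\cF_\chi,\cH)(1,l,s)\doteq\frac{\pi_\chi(0)}{\pi_{\chi'}(0)}\,L_p(\cF_{\chi'},\cH)(1,l,s).\]
Evaluate at $(l,s)=(2,1)$ and apply Proposition \ref{prop:period}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
By the theorems of Gross--Zagier and Kolyvagin \cite{GZ,Kol}, the Selmer group of $V_pA$ is spanned by $P$. As $P$ has infinite order, $\log_A(P)\neq0$. So the newform of $A$ satisfies the Selmer hypothesis of Theorem \ref{thm:independence}.

The root number of $A$ is $-1$. By \cite{FH}, there is an imaginary quadratic field $K$ in which all primes dividing $6pNN_A$ split, and whose character $\epsilon$ satisfies $L(A,\epsilon,1)\neq0$. This character is exceptional, and its conductor is prime to $NN_A$. By the same two theorems, $P_K$ has infinite order and $A(K)$ has rank $1$, so $\log_A(P_K)\sim\log_A(P)$.

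Since $c_\epsilon\sim\cL(\epsilon)$, Theorems \ref{thm:independence} and \ref{thm:CM} give
\[c_\chi\,L_p(f_\chi,A,1)\sim c_\epsilon\,L_p(f_\epsilon,A,1)\sim\log_A(P)^2.\]
Finally, $c_\chi\sim\cL(\chi)+\cL(\bar\chi)$. \qed

\section{Examples}

\subsection{Characters satisfying the hypotheses}
Let $A$ have analytic rank $1$, and let $\ell\nmid N_A$ be a prime. By \cite{Roh}, $L(A,\chi,1)\neq0$ for all but finitely many odd primitive $\chi$ whose conductor $N$ is a power of $\ell$. For each of these, Theorem \ref{thm:main} applies at the infinitely many good ordinary primes $p\equiv1\pmod N$. So every such curve yields infinitely many cases in which $\cF_\chi$ has no complex multiplication.

\subsection{The case $N=4$ and $p=k=5$}
Let $\chi$ be the character of conductor $4$, and let $g=q-4q^2+\cdots$ be the newform in $S_5(4,\chi)$. The form in the proof of Proposition \ref{prop:limits}(2) is
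\[E_1(1,\chi)E_4(1,1)=\frac1{25}\,g+\frac1{1200}\,E_5(1,\chi)+\frac{256}{1200}\,E_5(\chi,1).\]
Each coefficient has $5$-adic valuation $-2$, while their sum $61/240$ has valuation $-1$. This is the cancellation of Lemma \ref{lem:poles}.

\subsection{The exceptional zero}
Letting $s\to1$ in Corollary \ref{cor:rankin}(2) gives
\[L_p(\cF_\chi,\cF_{\bar\chi})(1,1,1)=-\frac{P_N(1)}{N\phi(N)}\left(1-\frac1p\right)\frac{\cL(\chi)\cL(\bar\chi)}{\cL(\chi)+\cL(\bar\chi)}.\]
The proof of \cite[Theorem 5.2.1]{Mak} arrives at the same value, with the same sign and rational factor, by differentiating the $U_p$-eigenvalue of $\cF_\chi$. Our argument does not use that derivative, so this is an independent check of the constant in Theorem \ref{thm:product}.

\end{document}
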